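\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\fst}{\mathrm{first}}
\newcommand{\midl}{\mathrm{mid}}
\newcommand{\lst}{\mathrm{last}}
\DeclareMathOperator{\dist}{dist}

\title{On Local and Global Structure in Approximate Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin characterized systems of unique shortest paths by an infinite list of forbidden subsystems. We ask what is gained by excluding only the small ones. Our measure is \emph{stretch}: the best factor within which edge weights can make all of the given paths, and their subpaths, approximately shortest. Cizma and Linial showed that consistent undirected systems on $n$ nodes have stretch $O(\sqrt n)$, and Bodwin asked for the directed analogue. We prove:
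\begin{itemize}
\item The worst-case stretch of a consistent directed system is $\Theta(n)$. Six paths suffice for the lower bound.
\item Even if every subsystem on $n^{1/7}$ nodes consists of unique shortest paths, the directed stretch can be $\Omega(n/\log^2 n)$. Conversely, if this holds for all subsystems on $k$ nodes, the stretch is $O(n/\log k)$.
\item No finite list of forbidden subsystems improves the worst-case stretch by more than a constant factor. It remains $\Theta(n)$ for directed systems and $\Theta(\sqrt n)$ for undirected ones.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{path system} $S=(V,\Pi)$ is a set of nodes together with a set of node sequences, called paths. It is \emph{strongly metrizable} if, in some graph with positive edge weights, each of its paths is the only shortest path between its ends. Two conditions are clearly necessary. The system must be \emph{simple}: no path repeats a node. It must also be \emph{consistent}: two paths that both visit $x$ before $y$ agree between $x$ and $y$. All systems below have these two properties, and they are directed unless we say otherwise.

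Bodwin \cite{Bod} found the remaining obstructions, which form an infinite family built from two-colored polyhedra. An argument about shortest paths will usually exploit only a few small patterns from such a family. It is therefore natural to ask how close a system must come to a shortest path system once it avoids all the small ones.

Call a contiguous subpath of a path in $\Pi$ a \emph{segment}. Let $G(S)$ be the graph formed by the consecutive pairs of nodes on the paths.

\begin{definition}[Stretch]
The \emph{stretch} $\Delta(S)$ is the infimum of all $\alpha\ge1$ for which $G(S)$ has positive edge weights $w$ such that every segment $\pi$, say from $x$ to $y$, satisfies $w(\pi)\le\alpha\cdot\dist_w(x,y)$.
\end{definition}

For $U\subseteq V$, the \emph{induced subsystem} $S[U]$ is obtained by deleting all other nodes from every path. General subsystems also allow paths to be deleted or split. Strong metrizability passes to subsystems \cite{Bod}.

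\begin{definition}[Locality]
A system $S$ is \emph{$k$-local} if $S[U]$ is strongly metrizable whenever $|U|\le k$. We write $\Delta_k(n)$ for the largest stretch of a $k$-local directed system on $n$ nodes.
\end{definition}

Thus a system is $k$-local exactly when it contains no obstruction on at most $k$ nodes. Every simple consistent system is $2$-local.

\subsection{The Directed Setting}

Unit weights give $\Delta(S)\le n-1$, whether or not $S$ is consistent. For undirected systems, Cizma and Linial \cite{CL26} showed that consistency improves this to $2\sqrt n$, and that this is tight up to polylogarithmic factors. Bodwin \cite[Section 1.4]{Bod} lists the directed case as open. We show that here consistency gains only a constant factor.

\begin{theorem}\label{thm:six}
For every $n\ge18$ there is a consistent directed system on $n$ nodes with six paths and stretch at least $\lfloor n/18\rfloor$.
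\end{theorem}

Our main theorem says that the other obstructions help very little, even if we exclude all of them up to polynomial size.

\begin{theorem}[Main Result, Directed Setting]\label{thm:main}
For $2\le k\le n^{1/7}$,
\[
\Omega\left(\frac{n}{\min\{k,\ \log k\cdot\log n\}}\right)\ \le\ \Delta_k(n)\ \le\ O\left(\frac{n}{\log k}\right).
\]
The upper bound holds for all $2\le k\le n$.
\end{theorem}

The two bounds match when $k$ is constant, and they are within a factor $O(\log n)$ throughout the range. At $k=n^{1/7}$, the answer lies between $\Omega(n/\log^2n)$ and $O(n/\log n)$. We have not closed this last gap.

\subsection{The Undirected Setting}

In an undirected system each path is identified with its reverse, and the weighted graphs are undirected. A different construction gives the following.

\begin{theorem}[Main Result, Undirected Setting]\label{thm:und}
For all $2\le k\le n$, there is a $k$-local undirected system on $n$ nodes with stretch $\Omega(\sqrt n/k^{7/2})$.
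\end{theorem}

For fixed $k$ this matches the upper bound of \cite{CL26}. We do not know the right dependence on $k$.

\subsection{A Corollary for Forbidden Subsystems}

\begin{corollary}
Fix any finite list of path systems that are not strongly metrizable. Among simple consistent systems on $n$ nodes that contain no member of the list, the worst-case stretch is $\Theta(n)$ in the directed setting and $\Theta(\sqrt n)$ in the undirected setting.
\end{corollary}
\begin{proof}
If the members of the list have at most $k$ nodes, then every $k$-local system avoids them. The lower bounds are Theorems \ref{thm:main} and \ref{thm:und}. The upper bounds come from unit weights and from \cite{CL26}, using Fact \ref{fct:complete} below.
\end{proof}

Fact \ref{fct:complete} also shows that the lower bounds in Theorems \ref{thm:main} and \ref{thm:und} hold in the model of \cite{CL26}, where a path is prescribed for every pair of nodes.

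\subsection{Other Related Work}

\paragraph{Metrizability.}
The closest work is \cite{CL26}, which introduced $\Delta$ and built undirected systems of stretch $\widetilde\Omega(\sqrt n)$ on Cayley graphs. Like that paper, we bound stretch from below by showing that long paths have shortcuts made of a few edges of other long paths. The new difficulty is to do so without creating a small obstruction. Cizma and Linial \cite{CL22} also began the study of graphs in which every consistent system is metrizable. Particular obstructions to shortest path routing appear in the networking literature \cite{BH09}.

\paragraph{Edge weights.}
Bernstein, Bodwin and Wein \cite{BBW24} study the aspect ratio needed to preserve a given shortest path structure. Their directed lower bound forces weights to change geometrically along a chain of gadgets. Our directed construction forces similar growth and then closes the chain into a cycle.

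\paragraph{Local versus global structure.}
Our question parallels one from metric embeddings: how well does a metric embed if all of its $k$-point subsets do? See \cite{ALN06,CMM10}.

\paragraph{Distance preservers.}
One motivation in \cite{Bod} is the size of distance preservers \cite{CE06}. Our results concern stretch, and they give no new bounds on preservers.

\subsection{Paper Outline}

Section \ref{sec:prelim} collects some basic facts. Section \ref{sec:lower} proves the directed lower bounds, and Section \ref{sec:upper} proves the upper bound. Section \ref{sec:und} treats undirected systems.

\section{Facts about Consistent Path Systems}\label{sec:prelim}

Isolated nodes affect neither stretch nor locality, so our constructions may use fewer than $n$ nodes. They will verify locality in the following form.

\begin{fact}\label{fct:paths}
If every node lies on at most two paths of $S$, and every collection of at most $k$ paths is strongly metrizable, then $S$ is $k$-local.
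\end{fact}
\begin{proof}
If $|U|\le k$, then at most $k$ paths contain two or more nodes of $U$.
\end{proof}

Say that $(x,y)$ is \emph{joined} if some segment goes from $x$ to $y$. The \emph{completion} $S^+$ consists of all segments of $S$, together with a two-node path for each pair that is not joined. It is consistent and has one path for every pair.

\begin{fact}\label{fct:complete}
In either setting, $\Delta(S^+)\ge\Delta(S)$, and $S^+$ is $k$-local if $S$ is.
\end{fact}
\begin{proof}
Completion only adds edges and constraints, which gives the inequality.

Now take a witness graph for $S[U]$, add its missing edges with very large weights, and let $d$ be its distance function. Give each edge $e$ of $G(S[U])$ weight $d(e)$. Give each unjoined pair $e$ in $U$ weight $d(e)-\eps d(e)^2$. For small $\eps>0$, a shortest $x\leadsto y$ route under these weights has $d$-length exactly $d(x,y)$.

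If $(x,y)$ is joined, the nodes of such a route lie in order on the prescribed path. The route then uses no unjoined pair, so it is the prescribed path. If $(x,y)$ is not joined, the direct edge is strictly best. This is because the squares of two or more positive numbers with sum $d(x,y)$ add up to less than $d(x,y)^2$.
\end{proof}

The next two facts are known. The first is the counting argument of \cite{Bod21}. The second rests on the bounded VC dimension of shortest path systems; see \cite{FNS14} for the directed case.

\begin{fact}\label{fct:edges}
Any $q$ segments of a system on $n$ nodes use at most $2n+q^3$ distinct edges.
\end{fact}
\begin{proof}
Suppose three segments enter a node by three distinct edges, and do the same at a second node. Two of them visit these nodes in the same order. By consistency, those two enter the later node by the same edge, a contradiction. So the in-degrees in the union satisfy $\sum_v\binom{\deg v}{3}\le\binom q3$. Now use $\deg v\le2+\binom{\deg v}3$.
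\end{proof}

\begin{fact}\label{fct:net}
For $0<\eps\le1/2$, some set of $O(\eps^{-1}\log\eps^{-1})$ nodes meets every segment that has at least $\eps n$ nodes.
\end{fact}
\begin{proof}
By the $\eps$-net theorem \cite{HW87}, it suffices to show that the segments do not shatter any four nodes. Suppose they do, and name the nodes $a,b,c,d$ in their order along a segment that contains all four. For a subset $T$ of them, let $\pi_T$ be a segment containing exactly $T$.

A segment that omits $b$ cannot visit $a$ before $c$ or $d$. So $\pi_{ad}$ and $\pi_{acd}$ both visit $d$ before $a$, and hence $c$ does not lie between $d$ and $a$ on $\pi_{acd}$. The order on $\pi_{acd}$ is therefore $c,d,a$. But $\pi_{ac}$ goes from $c$ to $a$ without visiting $d$, contradicting consistency.
\end{proof}

\section{Directed Lower Bounds}\label{sec:lower}

\subsection{Shell Systems}

A \emph{shell} is a triple of nodes $(u,z,v)$, and different shells are disjoint. The paths of a \emph{shell system} come in \emph{pairs}. Each pair \emph{hosts} a nonempty ordered list of shells, and each shell has one host. If the list is $(u_1,z_1,v_1),\dots,(u_s,z_s,v_s)$, then the two paths of the pair have the \emph{middles}
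\[
(u_1,z_1,u_2,z_2,\dots,u_s,z_s)\qquad\text{and}\qquad(z_s,v_s,\dots,z_2,v_2,z_1,v_1).
\]
We call these the $0$-path and the $1$-path, respectively.

Each shell is also \emph{owned} by at most one path. All shells owned by a given path are hosted by a single pair, its \emph{server}. If these shells occupy positions $i_1<\dots<i_t$ in the server's list, then the whole path is
\[
(u_{i_t},\dots,u_{i_1},\ \text{its middle},\ v_{i_1},\dots,v_{i_t}).
\]
We require that no pair serves one of its own paths, and that no two pairs serve each other's paths.

Each node lies on at most two paths. Two paths meet only if they form a pair, or if one belongs to the server of the other. In each case they visit their common nodes in opposite orders. So every shell system is simple and consistent, and its paths are edge-disjoint.

Suppose weights $w$ achieve stretch $\alpha$, and a path $P$ owns the shell $(u,z,v)$. The segment of $P$ from $u$ to $v$ contains the middle of $P$, and it competes with the route $(u,z,v)$. Hence
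\begin{equation}\label{eq:shell}
w(\text{middle of }P)\le\alpha\,\big(w(u,z)+w(z,v)\big).
\end{equation}
The two edges on the right lie in the middles of the server, and different shells use different edges.

These inequalities force weights to grow as we pass from a path to its server. The next lemma shows that nothing goes wrong unless this relation has a cycle.

\begin{lemma}\label{lem:open}
Let $\mathcal P$ be a collection of paths in a shell system. Suppose the pairs can be ordered so that, for each path in $\mathcal P$ that owns a shell, its pair precedes its server. Then $\mathcal P$ is strongly metrizable.
\end{lemma}
\begin{proof}
Order the shells first by host and then by list position. Let $V_j$ be the union of the first $j$ shells. Each path in $\mathcal P$ meets $V_j$ in a contiguous piece, possibly empty. By induction on $j$, we weight the edges of $\mathcal P$ inside $V_j$ so that these pieces are unique shortest paths within $V_j$.

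Scale the weights inside $V_j$ so that their sum is less than $1$, and let $(u,z,v)$ be the next shell. Contract $V_j$ to a single node $o$. The only pieces that grow are those of the owner, the $0$-path and the $1$-path of this shell, if they belong to $\mathcal P$. After contraction they are, respectively,
\[
(u,o,v),\qquad(o,u,z),\qquad(z,v,o).
\]
The node $o$ is omitted from the last two if the shell is first in its list. Give the new edges of the owner weight $1$, and all other new edges weight $2$.

In the contracted graph, $(o,u,z)$ and $(z,v,o)$ are the only simple paths between their ends. The path $(u,o,v)$ has weight $2$, and its only simple competitor $(u,z,v)$ has weight $4$. So each of these three paths, and each of their subpaths, beats every other walk with the same ends by at least $1$. Also, every nontrivial closed walk has weight at least $1$.

Now undo the contraction. A shortest path between the ends of any piece must use the same new edges as the piece, in the same order. Its part inside $V_j$ therefore has the same ends as the part of the piece inside $V_j$. These parts are equal by induction.
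\end{proof}

\subsection{A Cycle of Pairs}

Take $p\ge3$ pairs $O_i$, indexed by $i\in\mathbb Z_p$. Let each path of $O_i$ own $t$ shells hosted by $O_{i+1}$, with the host's $2t$ shells listed in any order. This system has $6tp$ nodes.

Let $W_i>0$ be the total weight of the two middles of $O_i$. Summing \eqref{eq:shell} over the shells owned by the paths of $O_i$ gives
\begin{equation}\label{eq:grow}
t\,W_i\le\alpha\,W_{i+1}.
\end{equation}
Multiplying around the cycle yields $\alpha\ge t$. With $p=3$, this proves Theorem \ref{thm:six}.

Next let $p=k+1$. Any collection of at most $k$ paths misses some pair $O_i$ entirely. Lemma \ref{lem:open} applies to it with the order $O_{i+1},O_{i+2},\dots,O_i$. By Fact \ref{fct:paths} the system is $k$-local, so
\begin{equation}\label{eq:nk}
\Delta_k(n)\ge\left\lfloor\frac n{6(k+1)}\right\rfloor.
\end{equation}

\subsection{Routing the Cycle through a Tree}

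To reach polynomial $k$, we keep the cycle short but make one part of it wide. We route it through a binary tree of depth $O(\log k)$. Each level of the tree loses a factor $\alpha$ in the product of the inequalities, and $O(\log n)$ further pairs per level compensate for this. We then show that any obstruction must use many branches of the tree.

\paragraph{Construction.}
Let $2\le k\le n^{1/7}$. We may assume that $n$ is large. Set
\[
s=\lfloor\log_2k\rfloor+1,\qquad r=6s+1,\qquad p=(r+1)\lceil\log_2n\rceil,\qquad t=\lfloor n/(12p)\rfloor.
\]
\begin{itemize}
\item Take pairs $O_0,\dots,O_p$. For $i<p$, each path of $O_i$ owns $t$ shells hosted by $O_{i+1}$.
\item Call the two paths of $O_p$ the \emph{roots}, and give them depth $0$. Each path $P$ of depth at most $r$ owns exactly one shell, denoted $(u_P,z_P,v_P)$.
\item If $P$ has depth less than $r$, its shell is hosted by a new pair that hosts nothing else. The $0$-path and $1$-path of this pair are the \emph{children} $P0$ and $P1$, and their depth is one more than that of $P$.
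\item The shells owned by paths of depth $r$ are all hosted by $O_0$.
\end{itemize}
The number of nodes is at most $6tp+12\cdot2^r\le n/2+1536k^6\le n$.

\paragraph{Stretch.}
Inequality \eqref{eq:grow} holds for $0\le i<p$. Let $Z_j$ be the total weight of the middles at depth $j$, so that $Z_0=W_p$. Summing \eqref{eq:shell} gives $Z_j\le\alpha Z_{j+1}$ for $j<r$, and $Z_r\le\alpha W_0$. Multiplying all of these inequalities, we get $t^p\le\alpha^{p+r+1}$. Therefore
\begin{equation}\label{eq:polylog}
\alpha\ \ge\ t\cdot t^{-(r+1)/p}\ \ge\ \frac t2\ =\ \Omega\left(\frac n{\log k\cdot\log n}\right).
\end{equation}

\subsection{Locality of the Tree Construction}

Let $F$ be a set of edges, and let $e\in F$ lie on the path $P$. A \emph{bypass} of $e$ is a directed path in $F\setminus\{e\}$ from a node of $P$ before $e$ to a node of $P$ after $e$. By shortening it, we may assume that a bypass has no internal node on $P$ and uses no edge of $P$. We say that $F$ is \emph{closed} if each of its edges has a bypass.

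Let $S_F$ be the system whose paths are the maximal runs of $F$-edges along our paths.

\begin{lemma}\label{lem:peel}
If $e\in F$ has no bypass and $S_{F\setminus\{e\}}$ is strongly metrizable, then so is $S_F$.
\end{lemma}
\begin{proof}
Restrict a witness graph to $F\setminus\{e\}$, and add $e$ with weight larger than the sum of all other weights. Runs that avoid $e$ remain unique shortest paths. Every route between the ends of the run containing $e$ must use $e$. The parts of this run before and after $e$ are unique shortest paths, so the whole run is too.
\end{proof}

Write $\fst(P)$ and $\lst(P)$ for the first and last edges of a path $P$ in the tree.

\begin{lemma}\label{lem:closed}
If a closed set $F$ contains the first or last edge of a root, then $F$ contains edges of at least $2^s$ different paths.
\end{lemma}
\begin{proof}
For $P$ of depth less than $r$, the children of $P$ are
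\[
P0=(u_{P0},u_P,z_P,v_{P0}),\qquad P1=(u_{P1},z_P,v_P,v_{P1}).
\]
Write $\midl(Q)$ for the central edge of a child $Q$. The edges at the shell of $P$ are then as follows.
\begin{center}
\begin{tabular}{c|l|l}
node & entering edges & leaving edges\\\hline
$u_P$ & $\fst(P0)$ & $\fst(P)$, $\midl(P0)$\\
$z_P$ & $\midl(P0)$, $\fst(P1)$ & $\lst(P0)$, $\midl(P1)$\\
$v_P$ & $\lst(P)$, $\midl(P1)$ & $\lst(P1)$
\end{tabular}
\end{center}
Reversing all edges is a symmetry of this table. It exchanges $0$ with $1$, $u$ with $v$, and $\fst$ with $\lst$.

Call $P$ \emph{active} if $F$ contains an edge of one of its children. Call a path $Y$ of positive depth a \emph{spine} if $F$ contains both $\fst(Y)$ and $\fst(Y00)$, or both $\lst(Y)$ and $\lst(Y11)$. We make three observations. Each also holds in its symmetric form, and we will apply them only where the table is valid.

\medskip\noindent\emph{(a) If $\fst(P)\in F$, then $\midl(P0)\in F$, and so $P$ is active.}
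A bypass of $\fst(P)$ has to leave $u_P$ by its other edge.

\medskip\noindent\emph{(b) A spine $Y$ has two active descendants at most two levels below it, neither an ancestor of the other.}
Suppose $\fst(Y),\fst(Y00)\in F$. Then $Y00$ is active by (a). We show that $Y1$ or $Y01$ is active as well.

A bypass of $\fst(Y)$ begins with $\midl(Y0)$, and continues with $\lst(Y0)$ or $\midl(Y1)$. In the second case, consider a bypass of $\midl(Y1)$. It begins either with $\midl(Y10)$, in which case $Y1$ is active, or with $\lst(Y0)$.

In the remaining cases, a bypass of an edge of $Y$ or $Y1$ uses $\lst(Y0)$. The node $v_{Y0}$ lies on neither of these paths, so the bypass continues with $\lst(Y01)$. Then $Y01$ is active by (a).

\medskip\noindent\emph{(c) Suppose $\midl(Q)\in F$, where $Q$ is a child of $P$. Then either $F$ contains both $\midl(Q0)$ and $\midl(Q1)$, or there is a spine at most two levels below $P$.}
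By symmetry let $Q=P0$. A bypass of $\midl(Q)$ ends with $\fst(P1)$ or with $\midl(Q1)$. In the second case its previous edge is $\midl(Q0)$ or $\fst(Q1)$.

So unless the first alternative holds, the bypass uses $\fst(Y)$ for some $Y\in\{P1,Q1\}$. The nodes $u_Y$ and $u_{Y0}$ are not on $Q$, and each has only one entering edge. Hence the bypass also uses $\fst(Y0)$ and $\fst(Y00)$, and $Y$ is a spine.

\medskip
Now let $P$ be active, with depth at most $r-7$. We claim that $P$ has two active descendants at most six levels below it, neither an ancestor of the other.

By (a), $F$ contains $\midl(Q)$ for a child or grandchild $Q$ of $P$. Apply (c) to $Q$. If this gives no spine, apply (c) to both $Q0$ and $Q1$. If there is still no spine, then $Q0$ and $Q1$ are both active. Otherwise we have a spine at most four levels below $P$, and (b) applies. These steps use the table only for paths at most six levels below $P$, all of which have depth less than $r$. This proves the claim.

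By (a), some root is active. Since $r=6s+1$, we can apply the claim for $s$ rounds and obtain $2^s$ distinct active paths. Each has a child that contains an edge of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Lower Bound]
Take any collection of at most $k$ paths. Starting from its edge set, repeatedly delete an edge that has no bypass. The process ends at a closed set $F$, which may be empty. By Lemma \ref{lem:peel}, the collection is strongly metrizable if $S_F$ is.

Since $2^s>k$, Lemma \ref{lem:closed} shows that $F$ contains neither the first nor the last edge of a root. So $S_F$ is a subsystem of the shell system obtained by letting the roots own no shells. In that system, order the pairs of depths $1,\dots,r$ by depth, and follow them with $O_0,\dots,O_p$. Lemma \ref{lem:open} shows that it is strongly metrizable, and hence so is $S_F$.

By Fact \ref{fct:paths}, the construction is $k$-local. The lower bound now follows from \eqref{eq:nk} and \eqref{eq:polylog}.
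\end{proof}

\section{The Directed Upper Bound}\label{sec:upper}

Let $S$ be a $k$-local system, with $2\le k\le n$. We first cut its long segments into a small number of standard pieces. Helly's theorem then gives lengths for these pieces that respect all competing routes with few edges. These lengths may vary enormously, so we keep only their order and assign new weights that grow slowly along it.

\subsection{Ordering the Links}

Put $X=\lfloor k^{1/18}\rfloor$ and $\ell=\lceil n/X^2\rceil$. We may assume that $X$ exceeds any fixed constant, since otherwise unit weights suffice. By Fact \ref{fct:net}, some set $R$ of at most $X^3$ nodes meets every segment with at least $\ell$ nodes.

A \emph{link} is a segment with two distinct ends in $R$ and no internal node in $R$. There are at most $X^6$ links, and each has at most $\ell$ edges. Every segment is a concatenation of links and at most two \emph{end pieces}, each with at most $\ell$ edges. Call an edge a \emph{link edge} if it lies on some link. By Fact \ref{fct:edges}, there are at most $2n+X^{18}\le3n$ link edges.

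\begin{lemma}\label{lem:helly}
There are numbers $x_L\ge1$, one for each link $L$, with the following property. Let $\pi$ be a segment, and let $D$ be a path with the same ends that consists of at most $X$ link edges. For each edge $e$ of $D$, let $L(e)$ be any link containing $e$. Then
\begin{equation}\label{eq:helly}
\sum_{\text{links }L\subseteq\pi}x_L\ \le\ \sum_{e\in D}x_{L(e)}.
\end{equation}
\end{lemma}
\begin{proof}
Each inequality \eqref{eq:helly}, together with $x\ge1$, defines a convex set in a space of dimension at most $X^6$. There are finitely many such inequalities. By Helly's theorem, it suffices to satisfy any $X^6+1$ of them at once.

Given such a family, let $U$ consist of $R$ and the nodes of the corresponding paths $D$. Then $|U|\le X^3+(X^6+1)(X+1)\le k$, so $S[U]$ has a witness graph with positive weights $w'$. Let $x_L$ be the $w'$-length of the restriction of $L$ to $U$.

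The left side of \eqref{eq:helly} is at most the length of the restriction of $\pi$. That restriction is a shortest path, so its length is at most $w'(D)$. Each edge $e$ of $D$ has both ends in $U$, so it is an edge of the restriction of $L(e)$. Thus $w'(e)\le x_{L(e)}$, which gives \eqref{eq:helly}. Finally, rescale so that $x\ge1$.
\end{proof}

\subsection{Choosing the Weights}

\begin{proof}[Proof of Theorem \ref{thm:main}, Upper Bound]
List the links as $L_1,L_2,\dots$ in nondecreasing order of $x_L$. For a link edge $e$, let $L(e)$ be the first link that contains it. List the link edges as $e_1,e_2,\dots$ in order of $L(e)$, breaking ties arbitrarily. Set
\[
w(e_j)=X^{j/(3n)},
\]
and give all other edges weight $X$. All weights lie in $[1,X]$. Let $A=6n/\ln X$. Summing a geometric series, and using $1-e^{-y}\ge y/2$ for $0\le y\le1$, we get for every $J$ that
\begin{equation}\label{eq:geom}
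\sum_{j\le J}w(e_j)\le A\cdot w(e_J).
\end{equation}

Let $\pi$ be a segment, and let $D$ be a shortest path between its ends. The end pieces of $\pi$ weigh at most $2\ell X$ in total. There are two cases.
\begin{itemize}
\item Suppose $D$ has more than $X$ edges, or uses an edge that is not a link edge. Then $w(D)\ge X$. By \eqref{eq:geom}, all link edges together weigh at most $AX$. So $w(\pi)\le(2\ell+A)\,w(D)$.

\item Otherwise $D$ consists of $h\le X$ link edges, and $w(D)\ge h$. Let $e_J$ be its edge of largest index, and write $L(e_J)=L_i$. The right side of \eqref{eq:helly} is at most $h\,x_{L_i}$. Hence at most $h$ links of $\pi$ have index $i$ or more, and these weigh at most $h\ell X$ in total.

The edges of all other links of $\pi$ precede $e_J$. By \eqref{eq:geom}, they weigh at most $A\,w(e_J)\le A\,w(D)$. So $w(\pi)\le(3\ell X+A)\,w(D)$.
\end{itemize}
Since $\ell X\le n/X+X$, the stretch is $O(n/\log X)=O(n/\log k)$.
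\end{proof}

\section{The Undirected Lower Bound}\label{sec:und}

Undirected consistent paths cannot meet repeatedly in opposite orders, so shell systems are not available. We instead build a system in which any $k$ paths can be drawn in the plane as horizontal and vertical line segments. The drawings fail to fit together only around long cycles of crossings, and those cycles provide the shortcuts.

\paragraph{Construction.}
Let $K$ be the least odd integer greater than $k$. Put $N=K^3+1$, which is even, and $t=\lfloor\sqrt{n/(3N)}\rfloor$. We may assume $t\ge1$, since otherwise Theorem \ref{thm:und} is trivial.

Let $\Gamma$ be the graph on $\mathbb Z_N$ in which $x$ is adjacent to $x\pm1$, $x\pm K$ and $x\pm K^2$. Call even vertices \emph{horizontal} and odd vertices \emph{vertical}. Every edge of $\Gamma$ has one end of each kind.

For each $x\in\mathbb Z_N$ we make a family of $t$ paths $(x,1),\dots,(x,t)$. For adjacent $x,y$, we make one node for each path $(x,i)$ and each path $(y,j)$, shared by just these two paths. This gives $3Nt^2\le n$ nodes. Any two paths share at most one node, so the system is consistent.

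It remains to order the nodes along each path. For adjacent $x,y$, define
\[
b(x,y)=\begin{cases}
\pm1&\text{if $x$ is horizontal and $y=x\pm K$},\\
\pm1&\text{if $x$ is vertical and $y=x\pm K^2$},\\
0&\text{otherwise.}
\end{cases}
\]
Fix distinct numbers $\theta_y\in[0,1)$ for $y\in\mathbb Z_N$. Along $(x,i)$, order the nodes by giving the node shared with $(y,j)$ the position
\begin{equation}\label{eq:pos}
(t+1)\,b(x,y)+j+\theta_y.
\end{equation}
Each path thus has a left part, a middle and a right part, corresponding to $b=-1,0,1$. The middle consists of $t$ consecutive \emph{groups} of four nodes, one group for each $j$.

\begin{lemma}\label{lem:flat}
Any collection of at most $k$ paths is strongly metrizable.
\end{lemma}
\begin{proof}
The families of these paths induce a subgraph $\Gamma'$ of $\Gamma$ with at most $k$ vertices. Consider a cycle in $\Gamma'$, and let $c_0,c_1,c_2$ be its net numbers of steps of sizes $1,K,K^2$. Then $c_0+c_1K+c_2K^2\equiv0\pmod N$ and $|c_0|+|c_1|+|c_2|\le k<K$. The left side of the congruence has absolute value less than $N$, so it is $0$. It follows that $c_0=c_1=c_2=0$.

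We can therefore assign to each vertex $x$ of $\Gamma'$ a point $(\xi_x,\eta_x)\in\mathbb Z^2$ so that steps of $+1$, $+K$ and $+K^2$ change the point by $(0,0)$, $(1,0)$ and $(0,1)$, respectively.

Draw a horizontal path $(x,i)$ on the horizontal line with ordinate $(t+1)\eta_x+i+\theta_x$. Draw a vertical path $(y,j)$ on the vertical line with abscissa $(t+1)\xi_y+j+\theta_y$. Distinct paths lie on distinct lines. On each line, place the nodes at the positions \eqref{eq:pos}, translated by $(t+1)\xi_x$ in the horizontal case and by $(t+1)\eta_y$ in the vertical case.

If $x$ is horizontal and $y$ is adjacent to it in $\Gamma'$, then $\xi_y-\xi_x=b(x,y)$ and $\eta_x-\eta_y=b(y,x)$. So a node shared by two paths of the collection is placed at the crossing of their lines, and the drawing is well defined.

Weight each edge by its Euclidean length. A route between the ends of a path that is no longer than the path must move monotonically along its line. The only edges on that line belong to the path itself. Hence each path is the unique shortest one.
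\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:und}]
The system is $k$-local by Lemma \ref{lem:flat} and Fact \ref{fct:paths}. Suppose weights $w$ achieve stretch $\alpha$.

For $i,j\in\{1,\dots,t\}$ and $y\in\mathbb Z_N$, define a path $P_y^{ij}$ and a number $g_y^{ij}$ as follows.
\begin{itemize}
\item If $y$ is horizontal, $P_y^{ij}=(y,i)$, and $g_y^{ij}$ is the weight of the segment spanning its $j$th group.
\item If $y$ is vertical, $P_y^{ij}=(y,j)$, and $g_y^{ij}$ is the weight of the segment spanning its $i$th group.
\end{itemize}
Let $W>0$ be the sum of all the $g_y^{ij}$. The middles of all paths together weigh at least $W$.

Fix $x,i,j$. Put $c=K$ if $x$ is horizontal and $c=K^2$ if $x$ is vertical. The path $P_x^{ij}$ meets $P_{x-c}^{ij}$ in its left part and $P_{x+c}^{ij}$ in its right part. The segment between these two nodes contains its whole middle.

We can also walk between the two nodes along $P_{x-c}^{ij},P_{x-c+1}^{ij},\dots,P_{x+c}^{ij}$ in turn, changing paths at their shared nodes. On each $P_y^{ij}$, this walk stays inside the group that defines $g_y^{ij}$. Therefore
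\[
w(\text{middle of }P_x^{ij})\ \le\ \alpha\sum_{y=x-c}^{x+c}g_y^{ij}.
\]
Sum over all $x,i,j$. Each middle appears $t$ times on the left, and each $g_y^{ij}$ appears at most $2K^2+1$ times on the right. So $tW\le\alpha(2K^2+1)W$, and
\[
\alpha\ \ge\ \frac{t}{2K^2+1}\ =\ \Omega\left(\frac{\sqrt n}{k^{7/2}}\right).\qedhere
\]
\end{proof}

\end{document}
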